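# The Complexity of Markov Paging: A Poisson Equation Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

We study paging when the requests come from a known Markov chain on the $n$ pages. Karlin, Phillips and Raghavan showed in 1992 that an optimal online policy for a cache of size $k$ can be computed in time $n^{O(k)}$. We prove that this exponential cost is necessary. Deciding whether the optimal long-run fault rate is at most a given threshold is EXPTIME-complete, and for every large odd $k$ it requires time $n^{\Omega(k)}$. Neither statement rests on an unproved assumption. The proof embeds a combinatorial game in a Markov chain. A two-state Poisson equation then gives an explicit lower bound on the fault rate, which is attained exactly when the game can be won.

We extend the result in two directions. Approximating the optimal fault rate to within $n^{-8}$ is NP-hard, so there is no fully polynomial approximation scheme unless P = NP. Also, no optimal online algorithm works in polynomial space unless PSPACE = EXPTIME.

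## 1 Introduction

Consider a memory of $n$ pages and a cache that holds $k$ of them. A request for a page outside the cache is a *fault*. The page must then be loaded, and another must be evicted without knowledge of future requests. In *Markov paging* [KPR00], the requests follow a known Markov chain on the pages, and the goal is to minimize the long-run fault rate.

Two neighbouring problems are easy. If the request sequence is known in advance, one evicts the page whose next request is furthest away [Bel66]. If requests are i.i.d., one evicts the least likely page [ADU71]. For Markov requests, the optimal policy solves a Markov decision process (MDP) whose state includes the whole cache, and this takes time $n^{O(k)}$.

Research has therefore concentrated on polynomial-time approximations. To our knowledge, it has remained open whether the optimum itself can be computed in polynomial time, and no hardness result has been published. We determine the complexity of this problem.

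### 1.1 Contributions

1. We prove that Markov paging is EXPTIME-complete, so it has no polynomial-time algorithm. For every large odd $k$, we also prove an unconditional $n^{\Omega(k)}$ time lower bound. This matches the known algorithm up to the constant in the exponent (Theorem 2.1).

2. Our main tool is a reduction from a class of safety games to paging. Losing a game may raise the fault rate by a doubly exponentially small amount, so the reduction must be exact. We build a chain on which every winning strategy has the same fault rate. The Poisson equation charges any other behaviour a definite penalty (Lemma 2.2).

3. We draw two further consequences.

   (a) Approximation to within an inverse polynomial is NP-hard (Theorem 3.1).

   (b) An optimal online algorithm needs superpolynomial space unless PSPACE = EXPTIME (Corollary 4.1).

### 1.2 Related Literature

Table 1 places our results among the known ones.

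**Table 1: Results on Markov paging.**

| Method | Reference | Ratio to the online optimum | Time |
|---|---|---|---|
| Linear programming | [KPR00] | $1$ | $n^{O(k)}$ |
| Commute algorithm | [KPR00] | $O(1)$ | polynomial |
| Dominating distribution | [LPR99] | $4$ | polynomial |
| Dominating distribution | [PV25] | $2$ | polynomial |
| Lower bound | This work | $1$ | EXPTIME-complete, $n^{\Omega(k)}$ |
| Lower bound | This work | below $1+n^{-8}$ | NP-hard |

**Algorithms.** The constant-factor algorithms of [KPR00, LPR99, PV25] use only statistics of pairs of pages. Coester and Tudose [CT26] give polynomial-time algorithms for metrical task systems with Markov requests. Written as such a system, paging has $\binom nk$ states.

**Succinct control problems.** EXPTIME-completeness is known for probabilistic planning [Lit97] and for the control of closed queueing networks [PT99]. Replacing the adversary of a game by chance, as we do, is a standard device in this area. Paging offers much less to encode with. The controller cannot influence the requests, all faults cost the same, and the chain remembers only its last request.

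**Games.** Our intermediate game generalizes eternal domination with one moving guard [BCG+04]. Virgile [Vir24] proved EXPTIME-completeness for that game, and we do not use his result. We reduce instead from the pebble game for resolution width [AD08, Ber12], which keeps the cache size linear in the number of pebbles.

### 1.3 Setup and Optimal Fault Rate

Let $P$ be an irreducible stochastic matrix on $\{1,\dots,n\}$ with rational entries, and let $1\le k<n$. The requests $X_0=1,X_1,X_2,\dots$ form a Markov chain with matrix $P$. The initial cache is $\{1,\dots,k\}$. On each fault, an online algorithm $\mathcal A$ evicts one page, using the history and private randomness. Define

$$
F(\mathcal A)=\limsup_{T\to\infty}\frac1T\,\mathbb E\big[\text{number of faults among }X_1,\dots,X_T\big],\qquad \mathrm{OPT}(P,k)=\inf_{\mathcal A}F(\mathcal A).
$$

The problem MARKOV PAGING asks, given $P$, $k$ and a rational $\theta$, whether $\mathrm{OPT}(P,k)\le\theta$. We write $N$ for the length of the input.

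**Proposition 1.1.**

(a) $\mathrm{OPT}(P,k)$ can be computed in time $n^{O(k)}N^{O(1)}$. In particular, MARKOV PAGING is in EXPTIME.

(b) An algorithm that starts from any other cache can be imitated with at most $k$ additional faults.

Part (a) is the linear program for a finite average-cost MDP; see [KPR00] and [Put94, Chapter 9]. For (b), on each fault evict a page that the imitated algorithm does not hold. The number of pages that we hold and it does not starts at no more than $k$. This number falls by one at each of our faults and rises by at most one at each of its faults.

### 1.4 Pebble Games: An Overview

Let $\varphi$ be a 3-CNF formula on $v$ variables. We assume that it has at least one clause, and that each clause has one to three literals on distinct variables.

A *$\kappa$-strategy* for $\varphi$ is a nonempty family $\mathcal H$ of partial assignments, each defined on at most $\kappa$ variables, with three properties:

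- No member falsifies a clause.
- Every restriction of a member is a member.
- For every member defined on fewer than $\kappa$ variables and every variable $x$, some member extends it and is defined on $x$.

These are the winning strategies of Duplicator in the Boolean existential $\kappa$-pebble game. We assume $3\le\kappa\le v$. This loses nothing, since unused variables can be added and all $\kappa\ge v$ give the same answer.

Atserias and Dalmau [AD08] showed that, for $w\ge3$, $\varphi$ has a $(w+1)$-strategy exactly when it has no resolution refutation of width $w$. Berkholz's results on resolution width therefore read as follows.

**Theorem 1.2** ([AD08, Ber12]). Deciding, given $\varphi$ and $\kappa$, whether $\varphi$ has a $\kappa$-strategy is EXPTIME-complete. Moreover, there is $c_0>0$ such that, for every sufficiently large fixed $\kappa$, no deterministic multi-tape Turing machine decides this in time $O(|\varphi|^{c_0\kappa})$.

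## 2 Hardness: Exact Setting

### 2.1 The Construction

**Replacement games.** A *replacement game* consists of a set $U$ of size $M$, an integer $1\le K\le M-2$, and a nonempty family $\mathcal Z_p$ for each $p\in U$. Every $Z\in\mathcal Z_p$ satisfies $Z\subseteq U\setminus\{p\}$ and $1\le|Z|\le M-2$.

A *position* is a $K$-element set $S\subseteq U$. An *attack* at $S$ is a pair $(p,Z)$ with $p\notin S$ and $Z\in\mathcal Z_p$. A *reply* is an element $z\in Z\cap S$, and it leads to the position $(S\cup\{p\})\setminus\{z\}$.

A nonempty family $\mathcal W$ of positions is *safe* if every attack at a position of $\mathcal W$ has a reply that leads into $\mathcal W$.

**The pages.** Given a game, put

$$
k=K+1,\qquad R=\max\Big\{4kM,\ \max_p|\mathcal Z_p|\Big\},\qquad L=2R.
$$

For each $p$, fix a list $Z_{p,1},\dots,Z_{p,R}$ of members of $\mathcal Z_p$ in which every member occurs.

The elements of $U$ are the *base pages*. Each base page $p$ also owns $L$ *signal pages* $(p,r,+)$ and $(p,r,-)$, for $1\le r\le R$. Thus $n=M(L+1)$. We number the pages so that page 1 is a signal.

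**The transitions.** From a base page, the chain moves to one of its $L$ signals, chosen uniformly. From a signal $a$, it moves to a base page drawn from a distribution $Q_a$. Put

$$
\varepsilon=\frac1{2M^2},\qquad u=\frac{2M-1}{2M(M-1)}.
$$

For a positive signal $a=(p,r,+)$, let $Z(a)=Z_{p,r}$ and

$$
Q_a(q)=\begin{cases}
1/M, & q=p,\\
1/M-\varepsilon, & q\in Z(a),\\
1/M+\varepsilon\,|Z(a)|/(M-1-|Z(a)|), & \text{otherwise.}
\end{cases}
$$

For the negative signal $a'=(p,r,-)$, let $Z(a')=\{p\}$ and

$$
Q_{a'}(p)=0,\qquad Q_{a'}(q)=2u-Q_a(q)\quad(q\ne p).
$$

Both vectors sum to one. The entries of $Q_a$ lie in $[\frac1{2M},\frac3{2M}]$, and $\frac1M\le u\le\frac3{2M}$. This gives the following three properties.

- **(P1)** Every entry $Q_a(q)$ lies in $[\frac1{2M},\frac3M]$, except that a negative signal gives probability $0$ to its owner. In particular, the chain is irreducible.
- **(P2)** Averaged over the signals of $p$, the value $Q_a(q)$ equals $u$ for $q\ne p$, and $\frac1{2M}$ for $q=p$.
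- **(P3)** The minimum of $Q_a$ is attained exactly on $Z(a)$, and all other entries exceed it by at least $\varepsilon$. Averaged over the signals of $p$, the minimum equals $\frac12(\frac1M-\varepsilon)$.

A positive signal thus makes it best to evict a page of a prescribed set. Its negative partner cancels the bias, so that no base page is worth more than another before the signal is seen.

**The threshold.** Define

$$
H=(K-1)u+\frac1{2M},\qquad \delta=u-\frac12\Big(\frac1M-\varepsilon\Big),\qquad f=\frac{1-H}{1+\delta},
$$

$$
\theta=\frac12\Big(f+1-\frac1{2ML}\Big).\tag{1}
$$

Note that $\frac1{2M}\le\delta\le u\le1$.

### 2.2 Lower Bounds

**Theorem 2.1.**

(a) MARKOV PAGING is EXPTIME-complete under polynomial-time many-one reductions.

(b) There is $c>0$ such that, for every sufficiently large odd $k$, no deterministic multi-tape Turing machine decides the instances with cache size $k$ in time $O(N^{ck})$.

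Both parts hold for matrices whose entries have denominators polynomial in $n$.

Part (b) also excludes a running time $g(k)N^{O(1)}$ for any function $g$. The lower bounds pass to problems that contain paging, such as weighted paging and the $k$-server problem with Markov requests.

**Remark 2.1.** The hard chains mix very quickly. By (P2), successive base requests form a chain with diagonal entries $\frac1{2M}$ and off-diagonal entries $u$, whatever the game is. They are therefore almost i.i.d. uniform.

**Remark 2.2.** The hard chains have period two. Replacing $P$ by $(I+P)/2$ makes them aperiodic and halves the optimal fault rate, because the added requests are hits and carry no information.

### 2.3 Proof of Theorem 2.1

The proof has two steps. First we show that the chain of Section 2.1 has optimal fault rate $\theta$ exactly when the game has a safe family. Then we encode formulas as games.

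#### 2.3.1 Step 1: Fault Rates via the Poisson Equation

Write the requests as $a_0,p_1,a_1,p_2,a_2,\dots$, and call the pair $(p_t,a_t)$ *round* $t$. Let $m_t=1$ if $p_t$ is a fault, and $m_t=0$ otherwise.

Let $B_t$ be the set of base pages in the cache after $p_t$ is served, and $S_t$ the set after $a_t$ is served. The cache holds $a_{t-1}$ at the end of round $t-1$, so

$$
|S_{t-1}|\le K,\qquad B_t\subseteq S_{t-1}\cup\{p_t\},\qquad |B_t|\le K+m_t .
$$

Round $t$ is *irregular* if one of two disjoint events occurs:

- $I_t$: $|B_t|<K+m_t$.
- $I'_t$: $|B_t|=K+1$, and the page evicted at the request $a_t$ is not in $Z(a_t)$.

Otherwise the round is *regular*.

**Lemma 2.2.** For every algorithm and every $T$,

$$
\mathbb E[\text{faults in rounds }1,\dots,T]\ \ge\ 2\theta T-2+\frac1{4M^2}\sum_{t=1}^T\mathbb P(\text{round }t\text{ is irregular}).
$$

The proof, in Appendix A.1, compares $(m_t)$ with a two-state chain through its Poisson equation. Let

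$$
\iota(\mathcal A)=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb P(\text{round }t\text{ is irregular}).
$$

A round consists of two requests, so the lemma gives

$$
F(\mathcal A)\ \ge\ \theta+\frac{\iota(\mathcal A)}{8M^2}.\tag{2}
$$

**Lemma 2.3.**

(a) If the game has a safe family, then $\mathrm{OPT}(P,k)=\theta$.

(b) Otherwise $\inf_{\mathcal A}\iota(\mathcal A)>0$, and hence $\mathrm{OPT}(P,k)>\theta$.

This is proved in Appendix A.2.

#### 2.3.2 Step 2: Formulas as Replacement Games

Fix $\varphi$, $\kappa$, an integer $D\ge1$, and nonempty sets of variables $Y_1,\dots,Y_\kappa$. We will use two choices: every $Y_i$ contains all variables, or $\kappa=v$ and $Y_i=\{x_i\}$.

For each $i\le\kappa$, *register* $i$ is a set $U_i$ of pages. For each $x\in Y_i$, it contains two *value pages* $(i,x,0)$ and $(i,x,1)$, called *twins*, and $D$ *commit pages* for $x$. Add one more page $J$, and put

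$$
U=U_1\cup\dots\cup U_\kappa\cup\{J\},\qquad K=2\kappa.
$$

The families $\mathcal Z_p$ are as follows.

- **(R1)** A value page $p\in U_i$ with twin $\bar p$ has the single set $(U_i\cup\{J\})\setminus\{p,\bar p\}$.
- **(R2)** A commit page $p\in U_i$ has the single set $(U_i\cup\{J\})\setminus\{p\}$.
- **(R3)** The page $J$ has one set for each clause and each placement of its variables in distinct registers. Suppose the clause is falsified by $y_1=b_1,\dots,y_s=b_s$, and that $y_j\in Y_{i_j}$. The set consists of all pages of $U_{i_1},\dots,U_{i_s}$, except that from each $U_{i_j}$ we omit $(i_j,y_j,b_j)$ and the commit pages for $y_j$.

All these sets are nonempty and omit $p$ and at least one other page, as required.

A position is *balanced* if it has exactly two pages in each register. It then does not contain $J$. Register $i$ is *set to* $(x,b)$ if its two pages are $(i,x,b)$ and a commit page for $x$.

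Attacks with two twins and then a commit page force the defender to choose a value. An attack with $J$ tests a clause.

**Lemma 2.4.**

(a) If $\varphi$ has a $\kappa$-strategy, then the game has a safe family.

(b) If every $Y_i$ contains all variables and the game has a safe family, then $\varphi$ has a $\kappa$-strategy.

This is proved in Appendix B.

To finish the proof of Theorem 2.1, let every $Y_i$ contain all variables and take $D=1$. Then $M=3\kappa v+1$, the family $\mathcal Z_J$ has at most $|\varphi|\kappa^3$ members, and $k=2\kappa+1$. Every entry of $P$ has den:=ominator at most $\max\{2M^4,L\}$.

The instance $(P,k,\theta)$ can thus be written down in time $(\kappa|\varphi|)^{C}$, for an absolute constant $C$. By Lemmas 2.3 and 2.4,

$$
\mathrm{OPT}(P,k)\le\theta\quad\Longleftrightarrow\quad\varphi\text{ has a }\kappa\text{-strategy}.
$$

Theorem 1.2 and Proposition 1.1(a) now give part (a).

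For part (b), fix $\kappa$. An $O(N^{ck})$ algorithm would decide the existence of a $\kappa$-strategy in time $O\big(|\varphi|^{C}+|\varphi|^{3cC\kappa}\big)$. For $c=c_0/(3C)$ and large $\kappa$, this contradicts Theorem 1.2. ∎

## 3 Hardness: Approximate Setting

The gap that Lemma 2.3 guarantees is doubly exponentially small, so Theorem 2.1 says little about approximation. With other parameters, the same construction has an inverse polynomial gap.

**Theorem 3.1.** Given $(P,k,\theta)$, it is NP-hard to distinguish $\mathrm{OPT}(P,k)\le\theta$ from $\mathrm{OPT}(P,k)\ge\theta+n^{-8}$.

Since $\mathrm{OPT}\le1$, the additive gap is also a multiplicative one.

**Corollary 3.2.** Unless P = NP, the optimal fault rate has no fully polynomial-time approximation scheme.

The proof, in Appendix C, gives each variable its own register and takes $D$ large. Commit requests then dominate the request sequence, and the algorithm is regularly forced to choose a full assignment.

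## 4 Application to Online Algorithms with Limited Memory

An algorithm might serve requests optimally without computing its own fault rate. We show that this is also hard. An online algorithm *works in polynomial space* if it is a Turing machine, possibly randomized, that reads $(P,k)$ and then serves all requests using $N^{O(1)}$ tape cells.

**Corollary 4.1.** If some online algorithm works in polynomial space and has fault rate $\mathrm{OPT}(P,k)$ for all $(P,k)$, then PSPACE = EXPTIME.

*Proof.* Run such an algorithm $\mathcal A$ on an instance from Section 2.3. By (2) and Lemma 2.3, $\iota(\mathcal A)=0$ exactly when the game has a safe family.

At the ends of rounds, the machine configuration, the cache and the last request together form a finite Markov chain. Its states have polynomial length. In polynomial space, one can decide whether a given transition can occur, and whether it can occur through an irregular round.

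We have $\iota(\mathcal A)>0$ exactly when an irregular round can start from some reachable recurrent state. A state is recurrent if it can be reached from every state that it can reach. By Savitch's theorem, all of this can be checked in polynomial space. So the EXPTIME-complete problem of Theorem 1.2 lies in PSPACE. ∎

## 5 Conclusions and Future Work

We proved that Markov paging is EXPTIME-complete and that the $n^{O(k)}$ algorithm is optimal up to the constant in its exponent. We also obtained lower bounds for accurate approximation and for the memory of optimal online algorithms. Our methods leave the following questions unanswered.

- Our chains are not reversible. Does Theorem 2.1 hold for random walks on undirected graphs?
- At inverse polynomial accuracy we prove only NP-hardness. Is that problem PSPACE-hard?
- Our chains have many pages outside the cache. The MDP can also be solved in time $n^{O(n-k)}N^{O(1)}$. Is there a matching lower bound for fixed $n-k$?

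## Appendix A: Details of Step 1

### A.1 Proof of Lemma 2.2

Let $\mathcal G_t$ be the history after $p_t$ has been served and before $a_t$ is drawn. It determines $m_t$, $B_t$ and the event $I_t$.

**Base requests.** The request $p_{t+1}$ is a hit exactly when it lies in $S_t$. Hence

$$
\mathbb E[1-m_{t+1}\mid\mathcal G_t]=\mathbb E[Q_{a_t}(S_t)\mid\mathcal G_t].
$$

We have $S_t\subseteq B_t$ and $p_t\in B_t$. By (P2),

$$
\mathbb E[Q_{a_t}(B_t)\mid\mathcal G_t]=H+(|B_t|-K)u .
$$

We bound the conditional hit probability in three cases.

- Suppose $|B_t|=K+1$. Then $m_t=1$ and no signal is cached, so the request $a_t$ evicts a base page. By (P3), the hit probability is at most $H+\delta-\varepsilon\,\mathbb P(I'_t\mid\mathcal G_t)$.
- Suppose $|B_t|=K$. The hit probability is at most $H$, and $I_t$ occurs exactly when $m_t=1$.
- Suppose $|B_t|<K$. Then $I_t$ occurs, and the hit probability is at most $H-u\le H-\delta$.

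In every case,

$$
\mathbb E[m_{t+1}\mid\mathcal G_t]\ \ge\ 1-H-\delta m_t+\delta\,\mathbf 1_{I_t}+\varepsilon\,\mathbb P(I'_t\mid\mathcal G_t).\tag{3}
$$

**The Poisson equation.** Let $\Pi$ be the kernel on $\{0,1\}$ with $\Pi(m,1)=1-H-\delta m$. The function $h(m)=m/(1+\delta)$ solves

$$
h(m)-\Pi h(m)=m-f.
$$

So (3) gives

$$
\mathbb E m_t-f\ \ge\ \mathbb E h(m_t)-\mathbb E h(m_{t+1})+\frac{\delta\,\mathbb P(I_t)+\varepsilon\,\mathbb P(I'_t)}{1+\delta}.
$$

Sum over $t$, and use $0\le h\le1$ and $\frac1{2M}\le\delta\le1$. This yields

$$
\sum_{t=1}^T\mathbb E m_t\ \ge\ fT-1+\sum_{t=1}^T\Big(\frac{\mathbb P(I_t)}{4M}+\frac{\mathbb P(I'_t)}{4M^2}\Big).\tag{4}
$$

**Signal requests.** Suppose $I_t$ does not occur. If $m_t=1$, no signal is cached. If $m_t=0$, the only cached signal is $a_{t-1}$. In both cases, $a_t$ can be a hit only if $a_t=a_{t-1}$.

On $I_t$, the conditional probability that $a_t$ is a hit is at most $k/L\le\frac1{8M}$.

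For $t\ge2$, property (P2) gives $\mathbb P(a_t=a_{t-1})=\frac1{2ML}$. Therefore

$$
\sum_{t=1}^T\mathbb P(a_t\text{ is a fault})\ \ge\ \Big(1-\frac1{2ML}\Big)T-1-\sum_{t=1}^T\frac{\mathbb P(I_t)}{8M}.\tag{5}
$$

Add (4) and (5), and use (1) and $\frac1{8M}\ge\frac1{4M^2}$. ∎

### A.2 Proof of Lemma 2.3

**Part (a).** Let $\mathcal W$ be safe. By Proposition 1.1(b), we may start with the cache $S_0\cup\{a_0\}$ for some $S_0\in\mathcal W$. Use the following rules.

- If $p_t$ is a hit, serve $a_t$ by evicting $a_{t-1}$, unless $a_t=a_{t-1}$.
- If $p_t$ is a fault, evict $a_{t-1}$. Then, if $a_t$ is negative, evict $p_t$. If $a_t$ is positive, evict a reply to the attack $(p_t,Z(a_t))$ that leads into $\mathcal W$.

Every round is regular and ends with the cache $S_t\cup\{a_t\}$, where $S_t\in\mathcal W$. Equality holds in (3), so $\sum_{t\le T}\mathbb E m_t=fT+O(1)$.

Now let $t\ge2$ and $a_t=a_{t-1}$. Then $p_t=p_{t-1}$, so $a_{t-1}$ is positive by (P1). The page $p_{t-1}$ was therefore kept, and both $p_t$ and $a_t$ are hits. So the signal is a hit with probability exactly $\frac1{2ML}$.

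This algorithm has fault rate $\theta$, and by (2) no algorithm does better.

**Part (b).** We first record two observations, which are also used in Appendix C.

*Regular rounds follow the game.* If round $t$ is regular, then $|S_{t-1}|=K$ and $B_t=S_{t-1}\cup\{p_t\}$. Moreover:

- If $p_t\notin S_{t-1}$ and $a_t$ is positive, then $S_t$ results from a reply to $(p_t,Z(a_t))$.
- If $p_t\notin S_{t-1}$ and $a_t$ is negative, then $S_t=S_{t-1}$.
- If $p_t\in S_{t-1}$ and round $t+1$ is also regular, then $S_t=S_{t-1}$, because $S_t\subseteq S_{t-1}$ and $|S_t|=K$.

In particular, an attack with no reply makes its round irregular.

*Every attack can occur.* Fix $p$ and $Z\in\mathcal Z_p$. Suppose the last signal is positive or is not owned by $p$. By (P1), the next round consists of $p$ and a positive signal with set $Z$ with conditional probability at least

$$
\beta=\frac1{2ML}.\tag{6}
$$

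Now suppose there is no safe family. Let $\mathcal W_0$ contain all positions. Let $\mathcal W_j$ contain the positions at which every attack has a reply leading into $\mathcal W_{j-1}$. These families decrease, and a nonempty family with $\mathcal W_j=\mathcal W_{j-1}$ would be safe. So $\mathcal W_\Lambda=\emptyset$ for $\Lambda=\binom MK$.

At a position outside $\mathcal W_j$, some attack has no reply leading into $\mathcal W_{j-1}$. Hence, from any position, at most $\Lambda$ adaptively chosen attacks end in an attack with no reply.

Consider a block of $\Lambda+1$ rounds, and condition on the past. Its first signal is positive with probability $\frac12$. If fewer than $K$ base pages are then cached, the next round is irregular. Otherwise, by (6), the following rounds carry out the attacks above, until an irregular round occurs, with probability at least $\beta^\Lambda$.

Each block therefore contains an irregular round with conditional probability at least $\beta^\Lambda/2$. This gives $\iota(\mathcal A)\ge\beta^\Lambda/(2\Lambda+2)$ for every $\mathcal A$. ∎

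## Appendix B: Details of Step 2

### B.1 Reaching a Balanced Position

**Lemma B.1.** From any position, at most four attacks force either a balanced position or an attack with no reply.

*Proof.* An unbalanced position has at most one page in some register $i$, because $K=2\kappa$. Choose twins in that register, and attack in turn with those that are absent.

By (R1), neither attack can remove the other twin. If both attacks are answered, the register holds both twins and has gained a page. Replies come from $U_i\cup\{J\}$, so $J$ has been removed.

If the position is still unbalanced, repeat this with a register that has at most one page. Since $J$ is now absent, one of these attacks has no reply. ∎

### B.2 Proof of Lemma 2.4(a)

Let $\mathcal H$ be a $\kappa$-strategy. Call a position $G$ *good* if:

- it is balanced;
- no register holds two commit pages for the same variable;
- the pairs $(x,b)$ to which its registers are set form a partial assignment in $\mathcal H$.

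A position with a pair of twins in every register is good.

**Attacks in a register.** We claim that at a good position $G$, every attack with $p\in U_i$ has a reply in $U_i$ that leads to a good position.

Let $p$ be a value page for $x$. If its twin is present, remove the other page of the register. Otherwise, remove the register's commit page for $x$ if there is one, and either page if there is not. Register $i$ is then not set. The new assignment is a restriction of the old one, so the position is good.

Let $p$ be a commit page for $x$. There are three cases.

1. The register holds another commit page for $x$. Remove it. The assignment does not change.
2. The register holds both twins for $x$. The other registers define some $g\in\mathcal H$ on fewer than $\kappa$ variables. Choose $b$ with $g\cup\{(x,b)\}\in\mathcal H$, and remove $(i,x,1-b)$.
3. Otherwise, one of its two pages belongs to a variable other than $x$. Keep that page and remove the other. The register is then not set.

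In each case the new position is good, which proves the claim.

**Attacks with $J$.** Every set $Z$ from (R3) meets every good position. If it did not, each register $i_j$ would be set to $(y_j,b_j)$, since it cannot hold two commit pages for $y_j$. A member of $\mathcal H$ would then falsify the clause.

**The safe family.** Let $\mathcal W$ consist of the good positions and the positions

$$
G^y=(G\setminus\{y\})\cup\{J\},\qquad G\text{ good},\ y\in G.
$$

We have shown that every attack at a good position has a reply leading into $\mathcal W$.

Consider an attack at $G^y$ with a page $p$. Then $p\ne J$, so $J$ is a legal reply. If $p=y$, remove $J$ and return to $G$.

Otherwise $p\notin G$. Let $z$ be the reply at $G$ given by the claim, and let $G'$ be the resulting good position. If $z=y$, remove $J$, which leads to $G'$. If $z\ne y$, remove $z$, which leads to $(G')^y$. Hence $\mathcal W$ is safe. ∎

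### B.3 Proof of Lemma 2.4(b)

Let $\mathcal W$ be safe. Put a partial assignment $g$ in $\mathcal H$ if some balanced $S\in\mathcal W$ has, for every $x$ in the domain of $g$, a register set to $(x,g(x))$.

By Lemma B.1, $\mathcal W$ contains a balanced position, so $\mathcal H$ is nonempty. It is closed under restriction, and its members are defined on at most $\kappa$ variables.

If some $g\in\mathcal H$ falsified a clause, the corresponding attack from (R3) would have no reply at $S$. This contradicts safety.

Finally, let $g$ be defined on fewer than $\kappa$ variables, and let $x$ lie outside its domain. Choose a register $i$ that is not needed to witness $g$ in $S$. Attack in turn with those of $(i,x,0)$ and $(i,x,1)$ that are absent, and then with a commit page for $x$ in $U_i$. Take the replies inside $\mathcal W$.

Since $J$ is absent, all these replies lie in $U_i$. Before the last attack, the register holds exactly the two twins. Afterwards it is set to $(x,b)$ for some $b$, and the other registers are unchanged. So $g\cup\{(x,b)\}\in\mathcal H$. ∎

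## Appendix C: Proof of Theorem 3.1

We reduce from 3SAT. Given $\varphi$ on $x_1,\dots,x_v$, use the construction with

$$
\kappa=v,\qquad Y_i=\{x_i\},\qquad \tau=32v^2,\qquad D=36\tau .
$$

Then $M=v(D+2)+1$, and the instance has polynomial size. The set in (R3) for a clause now consists of the value pages that satisfy it.

If $\varphi$ is satisfiable, the restrictions of a satisfying assignment form a $v$-strategy. Lemmas 2.4(a) and 2.3(a) then give $\mathrm{OPT}(P,k)=\theta$.

Suppose $\varphi$ is unsatisfiable. Consider a block of $\ell=\tau+6$ rounds, and condition on the past. We describe four stages whose completion forces an irregular round in the block. If an irregular round occurs earlier we are done, so we may assume that the cache follows the game as in Appendix A.2.

**Stage 1.** The first signal is positive. This has probability $\frac12$.

**Stage 2.** The next rounds, at most four of them, carry out the attacks of Lemma B.1. This has probability at least $\beta^4$, and it leaves a balanced position.

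**Stage 3.** In the next $\tau$ rounds, every base request is a commit page, and every register receives such a request followed by a positive signal.

By (P1), each round requests a page other than a commit page with conditional probability at most $3(2v+1)/M\le9/D$. It requests a commit page of a given register, followed by a positive signal, with conditional probability at least $(D-1)/(4M)\ge1/(8v)$. The stage therefore fails with probability at most

$$
\frac{9\tau}{D}+v\Big(1-\frac1{8v}\Big)^{\tau}\le\frac14+ve^{-4v}\le\frac12 .
$$

During this stage $J$ is absent, so the position stays balanced. Once a register holds a commit page, it continues to hold one. At the end, each register therefore holds at most one value page.

**Stage 4.** Give $x_i$ the value held in register $i$, or $0$ if there is none. This assignment falsifies some clause, and the set of that clause is disjoint from the position. The last signal is not owned by $J$. So with probability at least $\beta$, the next round is the attack with $J$ and this set, which has no reply.

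Each block thus contains an irregular round with conditional probability at least $\beta^5/4$. By (2),

$$
\mathrm{OPT}(P,k)-\theta\ \ge\ \frac{\beta^5}{32M^2\ell}.
$$

We have $\ell\le M$ and $M^2\le ML\le n$, so $\beta\ge\frac1{2n}$. The right-hand side is therefore at least $n^{-13/2}/1024$. Since $n\ge D>102$, this is at least $n^{-8}$. ∎
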